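# Uniform perfectness of Julia sets of quasiregular semigroups: arbitrary generators and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fletcher proved that the Julia set of a quasiregular semigroup is uniformly perfect if the generators are non-injective and uniformly Hölder. We give a criterion that requires neither hypothesis and allows generators of unbounded degree. For uniformly Hölder generators, injective or not, we bound the moduli of separating rings by a constant times the logarithm of the Hölder constant. For rational and Möbius semigroups with $L$-Lipschitz generators the bound is $3\log L+O(1)$, and the coefficient $3$ is best possible. The method also proves Bergweiler's conjecture that the Julia set of a quasiregular map whose degree exceeds its inner dilatation has positive capacity.

## 1. Introduction

Let $n\ge2$, and let $\mathbb S^n\subset\mathbb R^{n+1}$ be the unit sphere, identified with $\mathbb R^n\cup\{\infty\}$. Distances $|x-y|$, diameters and balls $B(x,r)$ are chordal, except in the examples.

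A *$K$-quasiregular semigroup* is a non-empty family $G$ of non-constant $K$-quasiregular self-maps of $\mathbb S^n$ that is closed under composition. **Injective maps are allowed.** We write $G=\langle\mathcal S\rangle$ if $\mathcal S$ generates $G$, and put
$$\kappa=K^{1/(n-1)}.$$
The Julia set $J(G)$ consists of the points near which $G$ is not normal, and $J(g)=J(\langle g\rangle)$.

For a compact set $X$, let $M(X)$ be the supremum of the moduli of the rings that separate $X$. The Euclidean shell with radii $r<R$ has modulus $\log(R/r)$, and $\sup\emptyset=0$. The set $X$ is *uniformly perfect* if it has at least two points and $M(X)<\infty$.

### Known results

The Julia set of a rational map of degree at least two is uniformly perfect, by Eremenko [E], Hinkkanen [H] and Mañé–da Rocha [MR]. Sugawa [Sg] gave an explicit bound for a single rational map. Fletcher and Nicks [FN] treated uniformly quasiregular maps. For semigroups, the best results I know are the following.

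* **Rational semigroups.** Hinkkanen and Martin [HM] proved uniform perfectness for finitely many generators of degree at least two, and showed that it can fail for infinitely many. Stankewitz [St] proved it for uniformly Lipschitz generators when $\#J(G)\ge3$. For a compact family of generators of degree at least two, Sumi [S1] obtained one constant, depending on the family, for all subsemigroups and all non-autonomous sequences. He also treated postcritically bounded polynomial semigroups [S2].
* **Groups.** Limit sets are uniformly perfect for finitely generated non-elementary Kleinian groups [JV], Schottky quasiconformal groups [L], and quasiconformal groups of compact type [BM].
* **Quasiregular semigroups.** Fletcher [F, Theorem 4.7] proved that $J(G)$ is uniformly perfect if all generators are non-injective and $1/K$-Hölder with a common constant. The proof is by contradiction and gives no bound.

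### Arbitrary generators

In Section 2 we define a conformal invariant $\Lambda(X)$, the supremum of the moduli of all partitions of $X$ into two compact sets. It satisfies
$$M(X)\le\Lambda(X)\le C_n(1+M(X)).$$

**Theorem A.** *Let $G=\langle\mathcal S\rangle$ be any $K$-quasiregular semigroup. Let $Y\subset J(G)$ be a compact set with at least two points such that*
$$\text{for each } s\in\mathcal S \text{ there is a point } y\in Y \text{ with } s^{-1}(y)\subset Y. \tag{1}$$
*Then $\Lambda(J(G))\le\kappa\,\Lambda(Y)$.*

Thus $J(G)$ is uniformly perfect if and only if it contains a uniformly perfect set satisfying (1). Necessity is trivial. The content is that one fibre of each generator suffices, and no compositions need be examined.

**Corollary 1.** *Let a $K$-quasiregular semigroup $G$ be generated by subsemigroups $G_i$, $i\in I$, with $\#J(G_i)\ge2$. Then*
$$\Lambda(J(G))\le\kappa\,\Lambda\Big(\overline{\textstyle\bigcup_i J(G_i)}\Big).$$
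*If $M(J(G_i))\le M_0$ and $\operatorname{diam}J(G_i)\ge d>0$ for all $i$, then*
$$M(J(G))\le C_n\kappa\,\big(M_0+\log(8/d)\big).$$

For non-injective generators one can take the $G_i$ to be the cyclic semigroups $\langle s\rangle$. So **$J(G)$ is uniformly perfect whenever $\overline{\bigcup_{s\in\mathcal S}J(s)}$ is**. Fletcher's hypothesis implies this one, by Theorem B(b) below and the proof of Corollary 1. The converse is false (Example 3.1).

**Corollary 2 (two-generator test).** *Let $\mathcal S$ be a set of non-injective maps generating a $K$-quasiregular semigroup. The sets $J(\langle\mathcal S'\rangle)$, $\emptyset\ne\mathcal S'\subset\mathcal S$, are uniformly perfect with a common constant if and only if this holds for the subsets with $\#\mathcal S'\le2$.*

### Sharp bounds

For $0<\delta\le1/2$, say that a map $s$ satisfies $(E_\delta)$ if
$$\operatorname{diam}s(B(x,\delta))\le1\quad\text{for all }x\in\mathbb S^n .$$
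Every equicontinuous family satisfies $(E_\delta)$ for some $\delta$. An $\alpha$-Hölder map with constant $L\ge1$ satisfies it with $\delta=(2L)^{-1/\alpha}$.

**Theorem B.** *There is a constant $C=C(n,K)$ with the following property. Let $G=\langle\mathcal S\rangle$ be a $K$-quasiregular semigroup whose generators satisfy $(E_\delta)$.*

*(a) If $\#J(G)\ge3$, then $M(J(G))\le C\log(1/\delta)$.*

*(b) Suppose that all generators are non-injective. Let $X$ be the Julia set of any subsemigroup of $G$, or the set of non-normality of any sequence $(s_k\circ\dots\circ s_1)_{k\ge1}$ with $s_k\in\mathcal S$. Then $M(X)\le C\log(1/\delta)$ and $\operatorname{diam}X\ge\delta^{C}$.*

In Fletcher's setting, with Hölder constant $L$, this gives $M(J(G))\le C(n,K)\log(2L)$, with no other dependence on $G$. Part (a) also covers every finitely generated group of sense-preserving $K$-quasiconformal maps with $\#J(G)\ge3$. Part (b) makes Sumi's theorem quantitative and extends it to all dimensions.

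The logarithmic order is optimal. For $K=1$ we find the exact coefficient.

**Theorem C.** *Let $G$ be generated by Möbius transformations of $\mathbb S^n$, or by non-constant rational maps of $\mathbb S^2$. If all generators are $L$-Lipschitz and $\#J(G)\ge3$, then*
$$M(J(G))\le3\log L+C_n .$$
*For every $n\ge2$ and $L\ge8$ there is such a semigroup, with two generators, for which $M(J(G))\ge3\log L-\log16$.*

### Unbounded dilatation

Now let $G$ be any semigroup of non-constant quasiregular self-maps of $\mathbb S^n$, with no common bound on the dilatation. Following Bergweiler's definition for one map [B1], let $J^*(G)$ be the set of $x$ such that $\mathbb S^n\setminus\bigcup_{g\in G}g(U)$ has capacity zero for every open neighbourhood $U$ of $x$.

Here uniform perfectness fails. Even if $\deg f$ exceeds the inner dilatation $K_I(f)$, the set $J^*(\langle f\rangle)$ can have Hausdorff dimension zero [B2], while uniformly perfect sets have positive dimension [JV]. The following remains true.

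**Theorem D.** *If some $f\in G$ has $\deg f>K_I(f)$, then $J^*(G)\neq\emptyset$, and $J^*(G)\cap\overline B(x,r)$ has positive capacity for all $x\in J^*(G)$ and $r>0$. In particular, $J^*(G)$ is perfect.*

Bergweiler [B1, §1] conjectured that $J^*(\langle f\rangle)$ has positive capacity. He proved this when $f$ is Lipschitz, when the Julia set misses the branch set, and when $n=2$ [B1, B2]. Theorem D proves it in general. His separate conjecture on backward orbits is not addressed here.

**Sources of ideas.** Pushing a separating ring forward goes back to [E, H, MR]. Stopping at a shortest word is used in [St, F], and the proof in [HM] also starts from the Julia sets of single maps. For one uniformly quasiregular map, the measure of Section 4 is the equilibrium measure of Okuyama and Pankka [OP]. Our construction of it follows the Sobolev-space method of Dinh and Sibony [DS].

## 2. Preliminaries

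Positive constants $C,c$ depend only on $n$ and $K$, and $C_n$ depends only on $n$. They may change from line to line. Put $\beta=1-1/n$. Möbius maps are sense-preserving, $\mathbb B$ is the unit ball of $\mathbb R^n$, and $A(x,r,R)=\{y:r<|y-x|<R\}$.

Let $W=C(\mathbb S^n)\cap W^{1,n}(\mathbb S^n)$. For $u\in W$, write $u_B$ for its mean over $B$ and $\bar u$ for its mean over $\mathbb S^n$. Write $\|\nabla u\|_B$ and $\|\nabla u\|$ for the corresponding $L^n$ norms of the gradient.

For disjoint non-empty compact sets $P,Q$, put
$$\operatorname{cap}(P,Q)=\inf\{\|\nabla u\|^n:u\in W,\ u|_P=1,\ u|_Q=0\},\qquad \mu(P,Q)=\Big(\frac{\operatorname{cap}(P,Q)}{\omega_{n-1}}\Big)^{1/(1-n)},$$
where $\omega_{n-1}$ is the area of $\partial\mathbb B$. Enlarging $P$ or $Q$ does not increase $\mu$. The modulus of a ring is $\mu$ of its two complementary components. For $r<R\le2$, the modulus of $A(x,r,R)$ is at least $\log(R/r)$.

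A *splitting* of a compact set $X$ is a partition $X=P\sqcup Q$ into non-empty compact sets. Define
$$\Lambda(X)=\sup\{\mu(P,Q):X=P\sqcup Q\text{ is a splitting}\},$$
$$m(X)=\sup\{\log(R/r):x\in X,\ 0<r<R,\ X\cap A(x,r,R)=\emptyset,\ X\not\subset B(x,R)\}.$$

### Standard facts

Non-constant quasiregular maps are open and discrete. Locally uniform limits of $K$-quasiregular maps are $K$-quasiregular or constant [R]. Openness implies that each $g\in G$ is onto and that $g^{-1}(J(G))\subset J(G)$. The same inclusion holds for $J^*(G)$.

**(F1) Capacity inequality** [R, §II.10]. Let $g:\mathbb S^n\to\mathbb S^n$ be non-constant and $K$-quasiregular. If $P\ne\emptyset$ is a compact subset of an open set $U$, and $g(U)\ne\mathbb S^n$, then
$$\mu(P,\mathbb S^n\setminus U)\le\kappa\,\mu\big(g(P),\mathbb S^n\setminus g(U)\big).$$

**(F2) Schwarz lemma** [Vu, §11]. There is $b=b(n)\ge2$ such that, if $f:\mathbb B\to\mathbb S^n$ is $K$-quasiregular and $\operatorname{diam}f(\mathbb B)\le1$, then
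$$\operatorname{diam}f(\tau\mathbb B)\le b\,\tau^{1/\kappa}\operatorname{diam}f(\mathbb B)\qquad(0<\tau\le1).$$
The same holds with $B(x,r)$ and $B(x,\tau r)$, $r\le1$, in place of $\mathbb B$ and $\tau\mathbb B$. In particular, a $K$-quasiregular map $s$ with $(E_\delta)$ satisfies
$$\operatorname{diam}s(\overline B(x,r))\le b\,(r/\delta)^{1/\kappa}\qquad(r>0). \tag{2}$$

**(F3) Normal families.** A family of $K$-quasiregular maps omitting a fixed infinite set is normal [Mi]. Three fixed omitted points suffice for meromorphic functions (Montel) and for injective maps [Vä, §§19–20].

**(F4) Teichmüller's estimate** [Vu, §7]. Suppose that one complementary component of a ring contains $p\ne p'$ and the other contains $q\ne q'$. Then the modulus of the ring is at most
$$\log\Big(1+\frac{|p-q|\,|p'-q'|}{|p-p'|\,|q-q'|}\Big)+C_n .$$

**(F5) Push-forward** [Ma], [HKM, Ch. 14]. For a non-constant quasiregular $g:\mathbb S^n\to\mathbb S^n$ with local index $i(x,g)$, put
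$$T_gu(y)=\frac1{\deg g}\sum_{x\in g^{-1}(y)}i(x,g)\,u(x).$$
This positive operator preserves $C(\mathbb S^n)$ and $W$. It satisfies $T_g1=1$, $T_{g\circ h}=T_gT_h$, and
$$\|\nabla T_gu\|^n\le\frac{K_I(g)}{\deg g}\,\|\nabla u\|^n .$$
For smooth $u$, the inequality follows by integrating the almost-everywhere bound
$$|\nabla T_gu(y)|^n\le \frac{K_I(g)}{\deg g}\sum_{x\in g^{-1}(y)}\frac{|\nabla u(x)|^n}{\det Dg(x)},$$
which comes from the chain rule and Jensen's inequality. The case $u\in W$ follows by approximation.

**(F6) Capacity zero** [HKM, Ch. 2]. A compact set $X$ has capacity zero if and only if there are $u_j\in W$ with $u_j|_X=1$ and $u_j\to0$ in $W^{1,n}$. Hence, by Poincaré's inequality, if $X$ has positive capacity then $|\bar v|\le C_X\|\nabla v\|$ for all $v\in W$ vanishing on $X$. By (F1), quasiregular maps send compact sets of capacity zero to sets of capacity zero.

### Comparison of $m$, $M$ and $\Lambda$

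The qualitative link between uniform perfectness and capacity is known [JV]. We need linear dependence of the constants, so we give proofs.

**Lemma 2.1.** *Let $B'\subset B$ be balls of radii $r'\le r\le1$, and let $u\in W$. Then*
$$|u_{B'}-u_B|\le C_n\Big(1+\log\frac r{r'}\Big)^\beta\|\nabla u\|_B,\qquad |u_{B'}-\bar u|\le C_n\Big(1+\log\frac1{r'}\Big)^\beta\|\nabla u\| .$$

*Proof.* The ball $B$ is uniformly bi-Lipschitz to a Euclidean ball. By [GT, Lemma 7.16],
$$|u(y)-u_B|\le C_n\int_B|y-z|^{1-n}|\nabla u(z)|\,dz\quad\text{for a.e. }y\in B.$$
The mean of $|y-z|^{1-n}$ over $y\in B'=B(x',r')$ is at most $C_n(r'+|z-x'|)^{1-n}$. Hölder's inequality now gives the first estimate. The second follows from the first, with $B=B(x',1)$, and Poincaré's inequality. ∎

**Lemma 2.2.** *Let $X$ be compact with $m=m(X)<\infty$. Let $B=B(x,r)$, where $x\in X$, $r\le1$ and $X\not\subset B$. If $u\in W$ equals a constant $\gamma$ on $X\cap B$, then*
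$$|u_B-\gamma|\le C_n(1+m)^\beta\|\nabla u\|_B .$$

*Proof.* Put $\lambda=e^{-m}/8$ and $r_k=\lambda^kr$. We choose nested balls $B_k=B(x_k,r_k)$ with $x_k\in X$, starting from $B_0=B$.

Given $B_k$, the definition of $m$ provides a point $y\in X\cap A(x_k,2\lambda r_k,r_k/2)$. The balls $B(x_k,r_{k+1})$ and $B(y,r_{k+1})$ are disjoint and lie in $B_k$. Let $B_{k+1}$ be the one on which $\int|\nabla u|^n$ is smaller.

Then $\|\nabla u\|_{B_k}\le2^{-k/n}\|\nabla u\|_B$. Also $u_{B_k}\to\gamma$, since $u(x_k)=\gamma$ and $u$ is uniformly continuous. Now sum the bounds for $|u_{B_{k+1}}-u_{B_k}|$ given by Lemma 2.1. ∎

**Lemma 2.3.** *For every compact $X$, we have $m(X)\le M(X)\le\Lambda(X)\le C_n(1+m(X))$.*

*Proof.* The first two inequalities follow from the definitions and the monotonicity of $\mu$.

For the third, let $X=P\sqcup Q$ be a splitting, and let $u\in W$ equal $1$ on $P$ and $0$ on $Q$. Choose $p\in P$ and $q\in Q$ with $\rho=|p-q|=\operatorname{dist}(P,Q)$. By Lemma 2.2, the means of $u$ over $B(p,\rho/2)$ and $B(q,\rho/2)$ lie within $C_n(1+m(X))^\beta\|\nabla u\|$ of $1$ and $0$, respectively.

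By Lemma 2.1, these two means differ by at most $C_n\|\nabla u\|$. (Compare both with $u_{B(p,2\rho)}$ if $\rho\le1/2$, and with $\bar u$ otherwise.) Hence $1\le C_n(1+m(X))^{n-1}\operatorname{cap}(P,Q)$, as required. ∎

## 3. Arbitrary generators

**Proof of Theorem A.** We may assume $\Lambda(Y)<\infty$. Points have capacity zero, so $Y$ has no isolated point and is infinite.

Let $J(G)=P\sqcup Q$ be a splitting. If both parts meet $Y$, then
$$\mu(P,Q)\le\mu(P\cap Y,Q\cap Y)\le\Lambda(Y).$$
So assume $Y\subset Q$, and put $U=\mathbb S^n\setminus Q$.

Since $U$ meets $J(G)$, (F3) gives $g\in G$ with $g(U)\cap Y\ne\emptyset$. Choose such a $g$ of least word length, and write $g=s\circ w$, where $s\in\mathcal S$ and $w$ is a shorter word or the identity. In either case $w(U)\cap Y=\emptyset$. By (1) there is $y\in Y$ with $s^{-1}(y)\subset Y$. Therefore $y\notin g(U)$.

The set $U\setminus P$ misses $J(G)$, so $g(U\setminus P)$ misses $Y$. Consequently
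$$P'=Y\cap g(U)=Y\cap g(P),\qquad Q'=Y\setminus g(U)$$
are non-empty compact sets that partition $Y$. By (F1) and monotonicity,
$$\mu(P,Q)\le\kappa\,\mu\big(g(P),\mathbb S^n\setminus g(U)\big)\le\kappa\,\mu(P',Q')\le\kappa\,\Lambda(Y).\qquad∎$$

**Proof of Corollary 1.** Take $\mathcal S=\bigcup_iG_i$ and $Y=\overline{\bigcup_iJ(G_i)}$. For $s\in G_i$, any $y\in J(G_i)$ satisfies (1). Theorem A gives the first claim.

For the second, Lemma 2.3 shows that it suffices to prove $m(Y)\le M_0+\log(8/d)$. Suppose that $x\in Y$, that $R\le2$, and that $A(x,r,R)$ misses $Y$. We may assume $R/r>8/d$.

Choose $i$ and $x'\in J(G_i)$ with $|x-x'|<r$. Then $A(x',2r,Rd/4)\subset A(x,r,R)$. Since $Rd/4\le d/2$, the compact set $J(G_i)$ is not contained in $B(x',Rd/4)$. Hence $\log(Rd/(8r))\le m(J(G_i))\le M_0$. ∎

**Proof of Corollary 2.** Fix $s_0\in\mathcal S'$. Since $s_0$ is non-injective, $J(s_0)$ is infinite [FN]. Put $X_s=J(\langle s_0,s\rangle)$ and $Y=\overline{\bigcup_{s\in\mathcal S'}X_s}$.

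Let $Y=P\sqcup Q$ be a splitting, labelled so that $P$ meets $J(s_0)$. Then $P$ meets every $X_s$. Since $Q$ is relatively open in $Y$, it meets some $X_s$. For this $s$ we have $\mu(P,Q)\le\Lambda(X_s)$. Corollary 1 now gives
$$\Lambda(J(\langle\mathcal S'\rangle))\le\kappa\sup_{s\in\mathcal S'}\Lambda(J(\langle s_0,s\rangle)).$$
With Lemma 2.3, this proves the non-trivial implication. ∎

**Example 3.1.** Let $G$ be generated by *any* set of monic centred polynomials of degree at least two with connected Julia sets. Each of these Julia sets is the boundary of the omitted set of a univalent map $z+O(1/z)$ of $\{|z|>1\}$. It is therefore a continuum of logarithmic capacity $1$ in $\{|z|\le2\}$, and has Euclidean diameter at least $2$. By Corollary 1, $M(J(G))$ is bounded by an absolute constant.

If infinitely many prime degrees occur, every generating set of $G$ has unbounded degree. An equicontinuous family has bounded degree, by the Arzelà–Ascoli theorem and homotopy invariance. So no generating set of such a $G$ satisfies the hypothesis of [F] or [St].

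**Example 3.2.** Let $s_k(z)=2^{-k}+2\cdot16^k(z-2^{-k})^2$ for $k\ge1$, and let $G=\langle s_1,s_2,\dots\rangle$. Each $J(s_k)$ is a circle in the disc $D_k=\{|z-2^{-k}|\le4^{-k}\}$, and $|s_k|>1$ outside $D_k$. So $J(G)$ lies in $\{0\}\cup\bigcup_k D_k$ and meets every $D_k$.

For $k\ge3$, the ring $4^{-k}<|z-2^{-k}|<2^{-k-2}$ separates $J(G)$. Hence $M(J(G))=\infty$. Thus the diameter bound in Corollary 1 cannot be omitted, and one generator does not suffice in Corollary 2.

## 4. Measures on Julia sets

In this section $t=\log(1/\delta)\ge\log2$. For a sequence of maps $s_1,s_2,\dots$, write $w_k=s_k\circ\dots\circ s_1$ and $w_0=\mathrm{id}$.

**Lemma 4.1.** *If $s$ is non-constant, $K$-quasiregular and satisfies $(E_\delta)$, then $|\overline{T_sv}-\bar v|\le Ct^\beta\|\nabla v\|$ for all $v\in W$.*

*Proof.* Define a probability measure $\nu_s$ by $\int v\,d\nu_s=\overline{T_sv}$. If $0\le v\le1$ is supported in an open ball $B$, then $0\le T_sv\le\mathbf 1_{s(B)}$. Hence $\nu_s(B)\le C_n(\operatorname{diam}s(B))^n$.

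Put $r_k=2^{-k}\delta$. By (2), $\nu_s(B(z,r_k))\le C2^{-kn/\kappa}$ for all $z$. By Lemma 2.1, for every $x$,
$$|v(x)-\bar v|\le Ct^\beta\|\nabla v\|+C\sum_{k\ge0}\|\nabla v\|_{B(x,r_k)} .$$
Hölder's inequality and Fubini's theorem give
$$\int\|\nabla v\|_{B(x,r_k)}\,d\nu_s(x)\le\Big(\int\nu_s(B(z,r_k))\,|\nabla v(z)|^n\,dz\Big)^{1/n}\le C2^{-k/\kappa}\|\nabla v\| .$$
Summing over $k$ finishes the proof. ∎

**Lemma 4.2.** *Let $s_1,s_2,\dots$ be non-constant $K$-quasiregular maps satisfying $(E_\delta)$, and suppose that*
$$\Sigma=\sum_{k\ge0}\Big(\frac{K_I(w_k)}{\deg w_k}\Big)^{1/n}<\infty .$$
*Then there is a Borel probability measure $\nu$ such that:*

1. *$\int|u-\bar u|\,d\nu\le C\,\Sigma\,t^\beta\|\nabla u\|$ for all $u\in W$;*
2. *$\nu(U)=0$ whenever $U$ is open and infinitely many of the sets $w_k(U)$ miss a fixed compact set of positive capacity.*

*Proof.* Put $\ell_k(u)=\overline{T_{w_k}u}$, so that $\ell_0(u)=\bar u$. For $u\in W$, Lemma 4.1 with $v=T_{w_k}u$ and (F5) give
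$$|\ell_{k+1}(u)-\ell_k(u)|\le Ct^\beta\Big(\frac{K_I(w_k)}{\deg w_k}\Big)^{1/n}\|\nabla u\| .$$
Each $\ell_k$ is integration against a probability measure, and $W$ is dense in $C(\mathbb S^n)$. So these measures converge weakly to a probability measure $\nu$, and
$$\Big|\int u\,d\nu-\bar u\Big|\le C\,\Sigma\,t^\beta\|\nabla u\| .$$
Apply this to $|u-\bar u|$, and use Poincaré's inequality and $\Sigma\ge1$. This proves the first assertion.

For the second, let $u\in W$ have support in $U$. For infinitely many $k$, the function $T_{w_k}u$ vanishes on a fixed compact set $X$ of positive capacity. For these $k$, (F6) and (F5) give $|\ell_k(u)|\le C_X\|\nabla T_{w_k}u\|\to0$. Hence $\int u\,d\nu=0$. ∎

**Proof of Theorem D.** Apply Lemma 4.2 with all $s_k=f$, with $K$ the dilatation of $f$, and with $\delta$ small. The sum $\Sigma$ is finite because $K_I(f^k)\le K_I(f)^k$ and $\deg f^k=(\deg f)^k$.

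By the second assertion of the lemma, the non-empty set $Z=\operatorname{supp}\nu$ lies in $J^*(G)$. By the first assertion, $\nu$ vanishes on every compact set $X$ of capacity zero: for the functions $u_j$ in (F6) we have $\nu(X)\le\int|u_j|\,d\nu\to0$.

Let $x\in J^*(G)$ and $B=B(x,r)$. The complement of $\bigcup_{g\in G} g(B)$ is $\nu$-null, so one of the open sets $g(B)$ meets $Z$. The compact set
$$Z\cap g(\overline B)=g\big(\overline B\cap g^{-1}(Z)\big)$$
then has positive $\nu$-measure, and hence positive capacity. By (F6), $\overline B\cap g^{-1}(Z)$ has positive capacity too. This set lies in $\overline B\cap J^*(G)$. ∎

For the rest of this section, $G=\langle\mathcal S\rangle$ is as in Theorem B. For a sequence of non-injective generators we have $\Sigma\le\sum_k(K2^{-k})^{1/n}$. So there is $C_1=C_1(n,K)$ such that the measure of Lemma 4.2 satisfies
$$\int|u-\bar u|\,d\nu\le C_1t^\beta\|\nabla u\|\qquad(u\in W). \tag{3}$$
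Call a probability measure *good* if it satisfies (3).

If $(w_k)$ is normal near $x$, then on a small neighbourhood of $x$ some subsequence omits a fixed closed ball. The second assertion of Lemma 4.2 therefore gives:

> $(\ast)$ For every sequence of non-injective generators, the set of non-normality of $(w_k)$ carries a good measure.

**Lemma 4.3.** *There is $a=a(n,K)\ge1$ such that $\nu(\overline B(y,\delta^a))\le1/2$ for every good measure $\nu$ and every $y$.*

*Proof.* Let $u(z)=\min\{1,(at)^{-1}\log^+(1/|z-y|)\}$. Then $u=1$ on $\overline B(y,\delta^a)$ and $\|\nabla u\|\le C_n(at)^{-\beta}$. Since $u=0$ on $B(-y,1)$, Lemma 2.1 gives $|\bar u|\le C_n\|\nabla u\|$. By (3), $\int u\,d\nu\le Ca^{-\beta}$. Take $a$ large. ∎

**Lemma 4.4.** *Let $s_1,\dots,s_N\in\mathcal S$ and $0<r<R\le2$, and suppose that $\operatorname{diam}w_N(\overline B(x,r))>1$. Suppose also that for each $1\le k\le N$ some good measure $\nu_k$ vanishes on $w_k(A(x,r,R))$. Then $\log(R/r)\le Ct$.*

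*Proof.* Put $E=\overline B(x,r)$ and $\rho=\delta(\delta^a/b)^\kappa$, so that $\log(1/\rho)\le Ct$. By (2), each generator maps sets of diameter at most $\rho$ to sets of diameter at most $\delta^a$.

If $\operatorname{diam}E>\rho$, then $R/r\le4/\rho$ and we are done. Otherwise let $k\ge1$ be the least index with $\operatorname{diam}w_k(E)>\rho$. Then $P=w_k(E)$ is a continuum with
$$\rho<\operatorname{diam}P\le\delta^a .$$
Put $Q=\mathbb S^n\setminus w_k(B(x,R))$. By Lemma 4.3 and the hypothesis, $\nu_k(Q)\ge1/2$.

Let $u\in W$ equal $1$ on $P$ and $0$ on $Q$. By (3),
$$|\bar u|\le2\int|u-\bar u|\,d\nu_k\le Ct^\beta\|\nabla u\| .$$
Since $P$ is connected, $m(P)=0$. Apply Lemma 2.2 to $P$ and a ball of radius $\rho/2$ centred on $P$, and then apply Lemma 2.1. This gives
$$|1-\bar u|\le Ct^\beta\|\nabla u\| .$$
Adding the two estimates, we get $\operatorname{cap}(P,Q)\ge ct^{1-n}$. By (F1), $\log(R/r)\le\kappa\,\mu(P,Q)\le Ct$. ∎

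**Proof of Theorem B(a) when some generator $s$ is non-injective.** By $(\ast)$, the set $J(s)\subset J(G)$ carries a good measure $\nu$. Suppose that $x\in J(G)$, that $R\le2$, and that $A(x,r,R)$ misses $J(G)$.

Since $G$ is not normal on $B(x,r)$, (F2) gives a word $w_N$ with $\operatorname{diam}w_N(B(x,r))>1$. Each $w_k(A(x,r,R))$ misses $J(G)$, so Lemma 4.4 applies with $\nu_k=\nu$. Hence $m(J(G))\le Ct$, and Lemma 2.3 gives $M(J(G))\le Ct$. ∎

**Proof of Theorem B(b).** Given a sequence $(s_k)$ of generators, let $X_k$ be the set of non-normality of $(s_j\circ\dots\circ s_{k+1})_{j>k}$. By $(\ast)$, $X_k$ carries a good measure $\nu_k$. Lemma 4.3 gives $\operatorname{diam}X_0\ge\delta^a$.

Since $w_k$ is open, it maps the complement of $X_0$ into the complement of $X_k$. If $x\in X_0$ and $r>0$, then $\operatorname{diam}w_N(B(x,r))>1$ for some $N$, by (F2). Lemma 4.4 gives $m(X_0)\le Ct$, and hence $M(X_0)\le Ct$.

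For $h=s_p\circ\dots\circ s_1\in G$, the set $J(h)$ is the set $X_0$ of the corresponding periodic sequence. So $M(J(h))\le Ct$ and $\operatorname{diam}J(h)\ge\delta^a$ for every $h\in G$. A subsemigroup $H$ is generated by the semigroups $\langle h\rangle$, $h\in H$. Corollary 1 now gives $M(J(H))\le Ct$. Also $\operatorname{diam}J(H)\ge\delta^a$, since $J(H)\supset J(h)$. ∎

## 5. Injective generators and the sharp coefficient

In this section $J=J(G)$ has at least three points, $d=\operatorname{diam}J$, and $\Omega=\mathbb B\setminus\frac14\overline{\mathbb B}$.

**Lemma 5.1.** *Let $X$ be a three-point set. Let $\mathcal F$ be a family of non-constant $K$-quasiregular maps $\mathbb B\to\mathbb S^n$, each omitting at least two points of $X$. If $\mathcal F$ is normal on $\Omega$, then it is normal on $\mathbb B$.*

*Proof.* Any sequence in $\mathcal F$ has a subsequence $(f_k)$ that omits two fixed points $p,q$ and converges locally uniformly on $\Omega$. The limit $f$ is constant or discrete. So, after interchanging $p$ and $q$ if necessary, there is $\rho\in(1/4,1)$ with $p\notin f(\rho\,\partial\mathbb B)$.

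Hence a fixed ball $D$ about $p$ misses $f_k(\rho\,\partial\mathbb B)$ for large $k$. Since $\partial f_k(\rho\mathbb B)\subset f_k(\rho\,\partial\mathbb B)$ and $p\notin f_k(\mathbb B)$, the ball $D$ also misses $f_k(\rho\mathbb B)$. Now apply (F3) on $\rho\mathbb B$. ∎

Applying the lemma to $\{g\circ\phi:g\in G\}$ and using $g^{-1}(J)\subset J$, we obtain:

> $(\ast\ast)$ Let $X\subset J$ have three points. Let $\phi$ be a Möbius map such that $J$ meets $\phi(\mathbb B)$ but not $\phi(\Omega)$. Then, for some $g\in G$, the set $g(J\cap\phi(\mathbb B))$ contains at least two points of $X$.

In particular, $J$ has no isolated points.

**Proposition 5.2.** *Suppose that $G=\langle\mathcal S\rangle$ consists of injective maps, or consists of rational maps. Let $0<\eta\le1/10$, and assume that*
$$\operatorname{diam}s(\overline B(x,\eta d))\le d/4\quad\text{for all }s\in\mathcal S\text{ and }x\in s^{-1}(J). \tag{4}$$
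*Then $M(J)\le3\kappa\log(1/\eta)+C$.*

*Proof.* **Step 1: three separated points of $J$.** Choose $x_1,x_2\in J$ with $|x_1-x_2|=d$. We claim that some $x_3\in J$ has distance greater than $\eta d/2$ from both.

Otherwise $J$ splits into $P=J\cap\overline B(x_1,\eta d/2)$ and $Q=J\cap\overline B(x_2,\eta d/2)$. Both sets are infinite, and $\operatorname{dist}(P,Q)>d/4$. Let $s\in\mathcal S$. By (4), neither $s(P)$ nor $s(Q)$ meets both $P$ and $Q$. But $s^{-1}(P)$ and $s^{-1}(Q)$ are non-empty subsets of $P\cup Q$. So one of them lies in $P$ and the other lies in $Q$.

By induction, the same holds for every $g\in G$ in place of $s$. Thus each $g\in G$ omits $P$ or omits $Q$ on $\mathbb S^n\setminus Q$. By (F3), $G$ is normal there, contradicting $P\subset J$. This proves the claim. Put $X=\{x_1,x_2,x_3\}$.

**Step 2: normalising $X$.** Fix three equally spaced points $e_1,e_2,e_3$ on a great circle. Let $\psi$ be a Möbius map with $\psi(e_i)=x_i$. We claim that
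$$\psi(y)\in J\ \text{ and }\ |y-y'|\le\eta^2/28\quad\Longrightarrow\quad|\psi(y)-\psi(y')|\le\eta d. \tag{5}$$
Indeed, there are $i\neq j$ such that $e_i$ and $e_j$ are at distance at least $1/2$ from both $y$ and $y'$. Put $z=\psi(y)$ and $z'=\psi(y')$. Invariance of cross-ratios gives
$$\frac{|z-z'|\,\eta d/2}{d\,(d+|z-z'|)}\le\frac{|z-z'|\,|x_i-x_j|}{|z-x_i|\,|z'-x_j|}=\frac{|y-y'|\,|e_i-e_j|}{|y-e_i|\,|y'-e_j|}\le7|y-y'|\le\frac{\eta^2}4 .$$
Hence $|z-z'|\le\frac\eta2(d+|z-z'|)$, which implies (5).

**Step 3: a round shell.** Let $\mathcal R$ be a ring separating $J$. We may assume that its modulus exceeds a large constant. Send one point of $J$ from each complementary component to $0$ and $\infty$, and apply (F4). This gives a Möbius map $\phi$ and $0<r<1/4$ such that
$$\log(1/r)\ge\operatorname{mod}\mathcal R-C_n$$
and the shell $\phi(\mathbb B\setminus r\overline{\mathbb B})$ separates $J$. After interchanging the two sides of the shell if necessary, we may assume that $E=\phi(r\overline{\mathbb B})$ contains at most one point of $X$. It remains to prove $r\ge c\eta^{3\kappa}$.

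**Step 4: a shortest word.** By $(\ast\ast)$, there is $g\in G$ such that $g(E)$ contains at least two points of $X$. Take $g=s\circ w$ of least word length, where $s\in\mathcal S$ and $w$ is a shorter word or the identity. Then $w(E)$ contains at most one point of $X$.

So $f=\psi^{-1}\circ w\circ\phi$ omits all three points $e_i$ on $\Omega$, and omits at least two of them on $\mathbb B$. Consider all injective $K$-quasiregular maps of $\mathbb B$ (respectively, all non-constant meromorphic functions) with these two properties. By (F3) and Lemma 5.1 they form a normal family, which depends only on $n$ and $K$. Equicontinuity at $0$ and (F2) give
$$\operatorname{diam}f(\tau\mathbb B)\le C\tau^{1/\kappa}\qquad(0<\tau\le1).$$
Fix $\tau=c\eta^{2\kappa}$, with $c$ so small that this diameter is at most $\eta^2/28$.

If $r\ge\tau$, we are done. Otherwise choose $x\in w(E)$ with $s(x)\in X$. Then $x\in s^{-1}(J)\subset J$, and (5) gives $w(\phi(\tau\mathbb B))\subset\overline B(x,\eta d)$. By (4), $\operatorname{diam}g(\phi(\tau\mathbb B))\le d/4$. A final application of (F2) yields
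$$\eta d/2\le\operatorname{diam}g(E)\le b\,(r/\tau)^{1/\kappa}\,d/4 .$$
Hence $r\ge c\eta^\kappa\tau\ge c\eta^{3\kappa}$. ∎

**Proof of Theorem B(a) when all generators are injective.** Put
$$\theta=\big(\delta/(4b)\big)^\kappa,\qquad \eta=\theta^2/N,$$
where $N=N(n,K)\ge10$ is chosen below. By Proposition 5.2, it suffices to verify (4). If $d\ge\delta$, then (2) gives
$$\operatorname{diam}s(\overline B(x,\eta d))\le b\,\eta^{1/\kappa}\,d/\delta\le d/4 .$$

Now let $d<\delta$, and suppose that (4) fails for some $s$ and $x$. Write $B_\tau=B(x,\tau d)$ and $p=s(x)$. Both $x$ and $p$ lie in $J$. We first show that
$$s(B_{\theta^2})\supset B_1. \tag{6}$$

Since $s$ is a homeomorphism, $s(\overline{B_\eta})$ and $\mathbb S^n\setminus s(B_{\theta^2})$ are the complementary components of a ring. The first contains $p$ and a point $p'$ with $|p-p'|>d/8$. The second contains the antipode $q'=-p$, by $(E_\delta)$.

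If (6) fails, the second component also contains a point $q\in B_1$. Then $|p-q|<2d<1$, and so $|q-q'|\ge1$. The cross-ratio in (F4) is thus at most $32$. By (F1), $\log N\le\kappa(\log33+C_n)$. We fix $N$ so large that this is false. This proves (6).

Next, for $k\ge0$ and $0<\tau\le1$, (F2) and $(E_\delta)$ give
$$\operatorname{diam}s^k(B_\tau)\le1\ \Longrightarrow\ \operatorname{diam}s^k(B_{\theta\tau})\le\delta/4\ \Longrightarrow\ \operatorname{diam}s^{k+1}(B_{\theta\tau})\le1 .$$
Put $D_k=\operatorname{diam}s^k(B_1)$, so that $0<D_0\le1$. If $D_k\le1$, two applications of this implication, together with (6), give
$$D_{k+1}\le\operatorname{diam}s^{k+2}(B_{\theta^2})\le1.$$
Thus $D_k\le1$ for all $k$. But then (6) and (F2) give
$$D_k\le\operatorname{diam}s^{k+1}(B_{\theta^2})\le b\,\theta^{2/\kappa}D_{k+1}\le D_{k+1}/2 .$$
So $D_k\ge2^kD_0$, a contradiction. This proves (4) and completes the proof of Theorem B. ∎

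**Proof of Theorem C.** The generators are onto, so $L\ge1$. Condition (4) holds with $\eta=1/(10L)$. Since $\kappa=1$, Proposition 5.2 gives the upper bound.

For the lower bound we use Euclidean coordinates. Let $\iota$ be a rotation of $\mathbb S^n$ that interchanges $0$ and $\infty$, so that $|\iota(x)|=1/|x|$. Let $\varrho$ be a rotation taking $\infty$ to a point of norm $1$. It maps $\{|x|\ge4\}\cup\{\infty\}$ into $\{1/2<|x|<2\}$. For $L\ge8$, put
$$g_1(x)=L\,\iota(x),\qquad g_2(x)=\varrho(Lx),\qquad\mathcal R=\{4/L<|x|<L^2/4\},$$
and let $G=\langle g_1,g_2\rangle$. Both generators are $L$-Lipschitz in the chordal metric.

We have $g_1(\mathcal R)=\mathcal R$. Also, $g_2$ maps the closed ball $D=\{|x|\ge4/L\}\cup\{\infty\}$ into $\{1/2<|x|<2\}\subset\mathcal R$. So $G$ maps $\mathcal R$ into itself, and $\mathcal R$ misses $J(G)$.

Since $g_2(D)\subset\operatorname{int}D$, the Möbius map $g_2$ has a repelling fixed point $p\notin D$. Then $p\in J(G)$, and $q=g_1^{-1}(p)\in J(G)$ satisfies $|q|>L^2/4$. The point $g_2^{-1}(q)\in J(G)$ lies outside $D$ and differs from $p$. Hence $\#J(G)\ge3$, and $\mathcal R$ separates $J(G)$. Its modulus is $3\log L-\log16$. ∎

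## References

[B1] W. Bergweiler, Fatou–Julia theory for non-uniformly quasiregular maps, *Ergodic Theory Dynam. Systems* 33 (2013); arXiv:1102.1910.

[B2] W. Bergweiler, The size of Julia sets of quasiregular maps, arXiv:1303.7243.

[BM] P. Bonfert-Taylor and G. Martin, Quasiconformal groups of compact type, *Rev. Mat. Iberoam.* 21 (2005), 997–1012.

[DS] T.-C. Dinh and N. Sibony, Decay of correlations and the central limit theorem for meromorphic maps, *Comm. Pure Appl. Math.* 59 (2006).

[E] A. Eremenko, Julia sets are uniformly perfect, preprint, 1992.

[F] A. Fletcher, Quasiregular semigroups with examples, arXiv:1801.02545.

[FN] A. Fletcher and D. A. Nicks, Julia sets of uniformly quasiregular mappings are uniformly perfect, *Math. Proc. Cambridge Philos. Soc.* 151 (2011), 541–550.

[GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

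[HKM] J. Heinonen, T. Kilpeläinen and O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford University Press, 1993.

[H] A. Hinkkanen, Julia sets of rational functions are uniformly perfect, *Math. Proc. Cambridge Philos. Soc.* 113 (1993).

[HM] A. Hinkkanen and G. J. Martin, Julia sets of rational semigroups, *Math. Z.* 222 (1996).

[JV] P. Järvi and M. Vuorinen, Uniformly perfect sets and quasiregular mappings, *J. London Math. Soc.* 54 (1996).

[L] X. Li, The limit sets of Schottky quasiconformal groups are uniformly perfect, *Trans. Amer. Math. Soc.* 357 (2005), 2119–2132.

[MR] R. Mañé and L. F. da Rocha, Julia sets are uniformly perfect, *Proc. Amer. Math. Soc.* 116 (1992).

[Ma] O. Martio, A capacity inequality for quasiregular mappings, *Ann. Acad. Sci. Fenn. Ser. A I* 474 (1970).

[Mi] R. Miniowitz, Normal families of quasimeromorphic mappings, *Proc. Amer. Math. Soc.* 84 (1982).

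[OP] Y. Okuyama and P. Pankka, Equilibrium measures for uniformly quasiregular dynamics, *J. London Math. Soc.* 89 (2014).

[R] S. Rickman, *Quasiregular Mappings*, Springer, 1993.

[St] R. Stankewitz, Uniformly perfect sets, rational semigroups, Kleinian groups and IFS's, *Proc. Amer. Math. Soc.* 128 (2000); arXiv:math/9810089.

[Sg] T. Sugawa, An explicit bound for uniform perfectness of the Julia sets of rational maps, *Math. Z.* 238 (2001).

[S1] H. Sumi, Semi-hyperbolic fibered rational maps and rational semigroups, *Ergodic Theory Dynam. Systems* 26 (2006), 893–922.

[S2] H. Sumi, Dynamics of postcritically bounded polynomial semigroups I, arXiv:0811.3664.

[Vä] J. Väisälä, *Lectures on $n$-Dimensional Quasiconformal Mappings*, Lecture Notes in Math. 229, Springer, 1971.

[Vu] M. Vuorinen, *Conformal Geometry and Quasiregular Mappings*, Lecture Notes in Math. 1319, Springer, 1988.
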